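\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{RLT}{Reduced Limit Theorem}
\newtheorem*{Corollary*}{Corollary}

\newcommand\dfn{\bf}
\newcommand\Spec{{\rm Spec}\,}
\newcommand\PP{{\mathbb P}}
\newcommand\Aff{{\mathbb A}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\cO{{\mathcal O}}
\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cU{{\mathcal U}}
\newcommand\cW{{\mathcal W}}
\newcommand\fm{{\mathfrak m}}

\begin{document}
\pagestyle{plain}

\title{Which degenerations are automatically reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Knutson's Reduced Limit Lemma lists three situations in which a generically
  reduced limit of projective varieties has to be reduced. We replace the list
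  by a necessary and sufficient condition on the support of the limit.
  The condition allows nonnormal components. It remains sufficient, over any
  normal base, when flatness is dropped and projectivity is weakened to a
  connectedness assumption. It also characterizes the complete local rings,
  reducible or not, for which Hironaka's lemma holds.

  For proper families with irreducible generic fiber we find a second, global,
  source of reducedness, which covers semistable limits with connected
  singular locus. Finally we give conditions on a reducible limit that force
  the total space to have rational or $F$-rational singularities, and apply
  them to geometric vertex decompositions.
\end{abstract}

{\small \tableofcontents}

\section{Statement of results}

All schemes are Noetherian and excellent, and $X^\nu$ is the normalization of $X$.
Let $S$ be irreducible and normal, with a nongeneric point $o$.
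By a {\dfn family} we mean a morphism $F\to S$ of finite type, with fibers of
pure dimension $d$, such that $F$ is reduced, each component of $F$ dominates $S$,
and the geometric special fiber $F_{\bar o}$ is nonempty and generically reduced.
We call $Y=(F_{\bar o})_{red}$ the {\dfn support} of the limit.
The problem is to tell from $Y$ whether $F_{\bar o}$ is reduced.

\subsection{General limits}

For flat projective families whose geometric generic fiber is connected in
codimension $1$, the Reduced Limit Lemma of \cite{Kn} gives a positive answer when
the components $A_1,\ldots,A_k$ of $Y$ are normal and either
\begin{enumerate}
\item $k=1$, or
\item $k=2$ and $A_1\cap A_2$ is integral, or
\item $F_{\bar o}$ is known to be reduced in codimension $1$, and the schemes
  $A_i\cap(A_1\cup\cdots\cup A_{i-1})$ are reduced of pure dimension $d-1$.
\end{enumerate}
Knutson suggests that these hypotheses are hard to weaken, and raises the
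possibility of a local version. We find the weakest hypotheses, and prove the
local version.

Let $Y$ be reduced and locally equidimensional. It is
{\dfn connected in codimension $1$} if any two components are joined by a chain of
components in which neighbors share a point of codimension $1$.
Let $\Xi$ be the finite set of singular points of codimension $1$.
The {\dfn branches} at $\xi\in\Xi$ are the points $\xi_1,\ldots,\xi_b$ of $Y^\nu$
above $\xi$. Let $\Gamma(Y)$ be the bipartite graph whose vertices are the
components of $Y$ and the points of $\Xi$, with an edge for each branch $\xi_j$,
joining $\xi$ to the component on whose normalization $\xi_j$ lies.
Two parallel edges count as a cycle.

Let $\Sigma$ be a subset of $\Xi$; it will record where reducedness is already known.
Call $Y$ {\dfn $\Sigma$-arboreal} if it is $S_2$ and connected in codimension $1$,
and for each $\xi\in\Xi\setminus\Sigma$,
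\begin{itemize}
\item[(A1)] $Y$ is seminormal at $\xi$, i.e. the maximal ideal of $\cO_{Y,\xi}$ is
  the Jacobson radical of its normalization,
\item[(A2)] no cycle of $\Gamma(Y)$ passes through $\xi$, and
\item[(A3)] no proper field extension of $k(\xi)$ embeds over $k(\xi)$ in all of
  the fields $k(\xi_1),\ldots,k(\xi_b)$.
\end{itemize}
When $\Sigma=\emptyset$ we just say {\dfn arboreal}; then $\Gamma(Y)$ is a tree.

\begin{RLT}
  Let $F\to S$ be a family whose limit has $\Sigma$-arboreal support and is
  reduced at the points of $\Sigma$. Assume one of the following:
  \begin{itemize}
  \item[(G)] $F\to S$ is proper, and its geometric generic fiber is connected in
    codimension $1$;
  \item[(L)] the geometric fiber of $F^\nu\to S$ over $o$ is connected.
  \end{itemize}
  Then $F_o$ is geometrically reduced, and $F\to S$ is flat along $F_o$.

  If $\Sigma=\emptyset$ and {\rm (L)} holds, then $F$ is normal along $F_o$, and
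  the generic fiber is geometrically normal at each point whose closure meets $F_o$.
\end{RLT}

Condition (L) holds if $F\to S$ is proper with geometrically irreducible generic
fiber, by Zariski's connectedness theorem. It also holds, with no properness,
if $Y$ is irreducible, or if $Y$ is connected and $F$ is geometrically unibranch.

Knutson's cases (1) and (2), read on the geometric fiber, have arboreal support
(lemma \ref{lem:chain}), and his case (3) has $\Xi$-arboreal support.
He also remarks that case (2) extends to suitable trees of normal components.
The two extremes of our theorem are not new. An irreducible $Y$ is arboreal iff it
is normal, and that case is Hironaka's lemma \cite{Hi}, as extended in \cite{Ko1}.
For $\Sigma=\Xi$ the condition reduces to $S_2$, and that case is essentially among
the flatness criteria of \cite{Ko1} and \cite[chapter 10]{Ko3}.
For proper families of curves see also \cite[corollary 24]{Ko2}.

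Here are some arboreal surfaces lying between the extremes, in characteristic not $2$.
\begin{itemize}
\item {\em Three sheets along a divisor.} Take $\{xy=yz=xz=0\}\times\Aff^1$.
\item {\em A nonnormal component.} Take $\{x^2=y^2z,\ xw=yw=0\}$, a Whitney
  umbrella with a plane attached along its double line. The two branches have
  residue fields $k(\sqrt z)$ and $k(z)$.
\item {\em No normal component.} Glue the umbrellas $x^2=y^2z$ and $u^2=v^2(z-c)$
  along their $z$-axes. The result is arboreal for $c\neq0$. For $c=0$ it fails (A3).
\end{itemize}

\subsection{Necessity}

The hypothesis on the support is necessary, both in the projective setting of
\cite{Kn} and locally. In the local case the counterexamples have irreducible total
space, which is what makes them hard to construct.

\begin{Theorem}\label{thm:converse}
  Let $Y$ be reduced, equidimensional, and connected in codimension $1$.
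  \begin{enumerate}
  \item Let $Y$ be projective over an algebraically closed field, and not
    $\Sigma$-arboreal. Then some flat projective family over $\Aff^1$ satisfying
    {\rm (G)} has a nonreduced limit with support $Y$, reduced at the points of $\Sigma$.
  \item Let $Y$ be affine of finite type over an algebraically closed field, and
    not arboreal. Then some flat irreducible family over $\Aff^1$ satisfying
    {\rm (L)} has a nonreduced limit with support $Y$.
  \item Let $Y=\Spec A$ with $A$ complete local, of any characteristic. Consider
    the pairs $(R,t)$, where $R$ is a complete local domain, $t\neq 0$, and $R/t$ is
    generically reduced with reduction $A$. The following are equivalent:
    \begin{enumerate}
    \item $Y$ is arboreal;
    \item $R$ is normal for every such pair;
    \item $R/t$ is reduced for every such pair.
    \end{enumerate}
  \end{enumerate}
\end{Theorem}

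\subsection{Semistable limits}

One might hope for counterexamples that are projective and irreducible at once.
They need not exist, because of the next theorem.

Let $Y$ have simple normal crossings: its components $A_i$ are smooth, and it is
\'etale locally $\{x_1\cdots x_r=0\}\subseteq\Aff^{d+1}$. A {\dfn double divisor}
is a component $D$ of some $A_i\cap A_j$, $i\neq j$. It carries the line bundle
$$ T_D=N_{D/A_i}\otimes N_{D/A_j}\otimes\cO_D\Big(\sum_{l\neq i,j}A_l\cap D\Big). $$
If $Y$ is the special fiber of even one semistable degeneration, then every $T_D$ is
trivial \cite{Fr}.

\begin{Theorem}\label{thm:snc}
  Let $F\to S$ be a proper family with geometrically irreducible generic fiber.
  Assume that the support $Y$ is projective with simple normal crossings, that its
  singular locus is nonempty and connected, and that every $T_D$ is numerically
  trivial. Then $F_o$ is geometrically reduced, $F\to S$ is flat along $F_o$, and
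  the generic fiber is smooth.
\end{Theorem}

This applies for instance when $Y$ is the special fiber of a projective type III
Kulikov degeneration of K3 surfaces, where $\Gamma(Y)$ has many cycles.
We do not have a necessary and sufficient condition for proper families with
irreducible generic fiber.

\subsection{Rational singularities}

The normality in the Reduced Limit Theorem can be improved when the pieces of $Y$
are better than normal. Write $R^+$ for the integral closure of a domain $R$ in an
algebraic closure of its fraction field. A complete local domain of dimension $n$
and residue characteristic $p>0$ is {\dfn $+$-rational} if it is Cohen--Macaulay
and $H^n_\fm(R)\to H^n_\fm(R^+)$ is injective. If $R$ has characteristic $p$, this
is the same as $F$-rational \cite{Sm1}.

\begin{Theorem}\label{thm:rational}
  Let $X$ be integral, and let $Z\subset X$ be a generically reduced effective
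  Cartier divisor with connected preimage in $X^\nu$. Assume that the components
  $A_1,\ldots,A_k$ of $Z_{red}$ can be ordered so that each
  $D_i=A_i\cap(A_1\cup\cdots\cup A_{i-1})$, $i\geq2$, is integral of codimension $1$
  in $A_i$.
  \begin{enumerate}
  \item If all $A_i$ and $D_i$ are $F$-rational of characteristic $p$, then
    $\widehat\cO_{X,z}$ is $+$-rational for all $z\in Z$. Here $X$ may have mixed
    characteristic.
  \item If $X$ is a variety over an algebraically closed field of characteristic $0$,
    and all $A_i$ and $D_i$ have rational singularities, then $X$ has rational
    singularities along $Z$.
  \end{enumerate}
\end{Theorem}

For $k=1$ compare the deformation theorems of \cite{El,HH2,MaS}. In characteristic $0$,
a related statement for semi-rational fibers with normal crossings in
codimension $1$ is noted in \cite[remark 23]{Ko2}.

\subsection{Structure of the paper}

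From \cite{Kn} we take the idea of comparing a limit with the limit branchvariety
of \cite{AK}, which is a partial normalization of $Y$ and is connected in
codimension $1$. In section \ref{sec:prelim} we show that arboreal schemes are
exactly those with no proper partial normalization of this kind.
Section \ref{sec:proofs} contains the passage from one-dimensional to normal bases,
the construction that deforms any affine arboreal scheme to an irreducible one, and
the proofs of the theorems. Section \ref{sec:GVD} treats geometric vertex
decompositions.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Partial normalizations}

Let $Y$ be reduced and locally equidimensional, and write $\cO^\nu$ for the
pushforward of $\cO_{Y^\nu}$. A {\dfn partial normalization} $Y'\to Y$ is given by an
$\cO_Y$-subalgebra of $\cO^\nu$. By the dimension formula, $Y'\to Y$ preserves the
codimensions of points.

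\begin{Proposition}\label{prop:maximal}
  Let $Y$ be connected in codimension $1$. Then $Y$ is $\Sigma$-arboreal iff $Y$ itself
  is the only partial normalization that is connected in codimension $1$ and is an
  isomorphism over the points of $\Sigma$.
\end{Proposition}

\begin{proof}
  Choose rings $\cO_\xi\subseteq B_\xi\subseteq\cO^\nu_\xi$ for $\xi\in\Xi$.
  The sections of $\cO^\nu$ whose germs lie in the $B_\xi$ form a partial
  normalization with stalks $B_\xi$. If all $B_\xi=\cO_\xi$, this is the largest
  partial normalization that is trivial in codimension $1$. It equals $Y$ iff
  $\cO^\nu/\cO_Y$ has no associated point of codimension $\geq2$. Since $\cO^\nu$
  has depth $\geq2$ at such points, this happens iff $Y$ is $S_2$.

  A partial normalization $Y'$ splits each vertex $\xi$ of $\Gamma(Y)$ into one
  vertex for each point of $Y'$ above $\xi$, and $Y'$ is connected in codimension $1$
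  iff the split graph is connected. Let $J$ be the Jacobson radical of $\cO_\xi^\nu$
  and $K=k(\xi)$. If (A1) holds at $\xi$, the possible rings $B_\xi$ correspond to
  the $K$-subalgebras of $\cO^\nu_\xi/J=\prod_j k(\xi_j)$.

  Suppose $Y$ is not $\Sigma$-arboreal. We have dealt with the failure of $S_2$.
  Otherwise we enlarge the stalk at a single $\xi\notin\Sigma$.
  If (A1) fails, we use the local ring $\cO_\xi+J$. If (A1) holds and (A3) fails,
  we use a field $K\subsetneq K'\subseteq\prod k(\xi_j)$. If (A1) holds and (A2)
  fails, we use the subalgebra $K\times K$ that separates one edge of a cycle from
  the other edges at $\xi$. In each case the graph stays connected.

  Suppose $Y$ is $\Sigma$-arboreal, and $Y'\neq Y$ is trivial over $\Sigma$.
  By $S_2$, the two differ at some $\xi\in\Xi\setminus\Sigma$. By (A1) and (A3) the
  corresponding subalgebra is not a field, so $\xi$ does split. A path between two
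  of the new vertices above $\xi$ would give a cycle through $\xi$ in $\Gamma(Y)$.
  So by (A2) the split graph is disconnected.
\end{proof}

We note two consequences. First, any $Y$ that is connected in codimension $1$ has an
arboreal partial normalization, namely one whose algebra is maximal among those
connected in codimension $1$. Second, for $Y$ of finite type over an algebraically closed
field, being $\Sigma$-arboreal survives extension to a larger algebraically closed field.
Indeed a partial normalization violating the proposition over the larger field could
be spread out and specialized to one over the smaller.

\begin{Lemma}\label{lem:chain}
  Let $Y$ have normal components $A_1,\ldots,A_k$, with each
  $D_i=A_i\cap(A_1\cup\cdots\cup A_{i-1})$, $i\geq 2$, integral of codimension $1$.
  Choose $j(i)<i$ with $D_i\subseteq A_{j(i)}$. Then $Y$ is arboreal, and the maps
  $(a_i)\mapsto (a_i-a_{j(i)})|_{D_i}$ give an exact sequence
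  \begin{equation}\label{eq:MV}
    0\to\cO_Y\to\bigoplus_i\cO_{A_i}\to\bigoplus_{i\geq2}\cO_{D_i}\to0 .
  \end{equation}
\end{Lemma}

\begin{proof}
  Exactness follows by induction on $k$ from the sequence for a union of two closed
  subschemes. It shows that $\cO^\nu/\cO_Y$ has associated points only in
  codimension $1$, which gives $S_2$, and that $J\subseteq\cO_\xi$, which is (A1).
  Every branch has residue field $k(\xi)$, so (A3) holds, and
  $(\cO^\nu/\cO_Y)_\xi$ has length one less than the number of branches. These lengths
  add up to $k-1$. So the connected graph $\Gamma(Y)$ has one edge fewer than it has
  vertices, and is a tree.
\end{proof}

\subsection{Cartier divisors}

The next proposition is a local form of the properties of limit branchvarieties
used in \cite{Kn}.

\begin{Proposition}\label{prop:cartier}
  Let $X$ be reduced and locally equidimensional, $Z\subset X$ a generically reduced
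  effective Cartier divisor, and $Y=Z_{red}$. Let $\widetilde X$ be the integral
  closure of $X$ in $X\setminus Z$. Let $\widetilde Z\subset\widetilde X$ and
  $Z'\subset X^\nu$ be the preimages of $Z$.
  \begin{enumerate}
  \item $\widetilde Z$ and $Z'$ are partial normalizations of $Y$.
  \item $\widetilde X=X$ at each point where $Z$ is reduced.
  \item Each connected component of $Z'$ is connected in codimension $1$.
  \item If $\widetilde Z=Y$, then $Z$ is reduced. If $Z'=Y$, then $Z$ is reduced and
    $X$ is normal along $Z$.
  \item If $Z'$ is connected and $Y$ is arboreal, then $Z$ is reduced and $X$ is
    normal along $Z$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  Let $t$ be a local equation for $Z$.
  \begin{enumerate}
  \item By the dimension formula, the generic points of $Z'$ lie over generic points
    of $Z$. There $X$ is regular, so $X^\nu=X$. Being Cartier in a normal scheme, $Z'$
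    has no embedded points, so it is reduced and birational to $Y$. Since
    $\cO_{\widetilde X}=\cO_{X^\nu}\cap\cO_X[1/t]$, we have
    $\cO_{\widetilde Z}\subseteq\cO_{Z'}$.
  \item If $a/t^e$ is integral over $\cO_X$ and $e>0$, then $a$ is nilpotent modulo $t$,
    hence divisible by $t$. Now use induction on $e$.
  \item The completed local rings of $X^\nu$ are domains. Grothendieck's connectedness
    theorem \cite[XIII 2.1]{SGA2} says that a principal divisor in a complete local
    domain is connected in codimension $1$. So each local ring of $Z'$ is connected in
    codimension $1$.
  \item Let $X'$ be $\widetilde X$ or $X^\nu$. The hypothesis says that
    $\cO_X\to\cO_{X'}/t$ is onto. By Nakayama's lemma $X'=X$ along $Z$.
  \item Combine (1), (3), (4), and proposition \ref{prop:maximal}. \qedhere
  \end{enumerate}
\end{proof}

\subsection{Families over a normal base}

We will use three standard theorems.

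\begin{Proposition}\label{prop:cited}
  Let $F\to S$ be of finite type, with $S$ irreducible and normal.
  \begin{enumerate}
  \item \cite[IV 14.4.4, 15.2.3]{EGA} If $F\to S$ is a family, it is universally open,
    and smooth at the generic points of $F_o$.
  \item \cite[I 5.2.2]{RG} There is a proper birational $S''\to S$, with $S''$ integral,
    such that the closure of the generic fiber in $F\times_SS''$ is flat over $S''$.
  \item \cite[theorem $2.1'$]{BLR}, \cite[theorem 3.5.5]{Te} If $F$ is integral and
    dominates $S$, with geometrically reduced generic fiber, there are a proper surjective
    generically finite $S'\to S$, with $S'$ integral, and a finite $F'\to F\times_SS'$
    that is an isomorphism on generic fibers, such that $F'\to S'$ is flat with
    geometrically reduced fibers.
  \end{enumerate}
\end{Proposition}

We also use the following consequence of Serre's criterion:
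\begin{itemize}
\item[$(*)$] a scheme flat over a normal base, with reduced fibers and normal generic
  fiber, is normal.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Reduction to arcs}\label{ssec:arcs}

Let $F\to S$ be a family. We replace $S$ by $\Spec O$, where $(O,\fm)$ is the completed
strict henselization of $\cO_{S,o}$. This base change is a regular morphism, so it
commutes with normalization and preserves the hypotheses of the Reduced Limit Theorem
and of theorem \ref{thm:snc}. The conclusions descend by flatness.
We also discard the components of $F$ that miss $F_o$. Each remaining component
contains a generic point of $F_o$, so the generic fiber is generically smooth, hence
geometrically reduced. Since $O/\fm$ is separably closed, the components of $F_o$ are
geometrically irreducible.

An {\dfn arc} is an injective local homomorphism from $O$ to a complete discrete
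valuation ring $V$ with algebraically closed residue field. If $S'$ is integral, and
dominant and of finite type over $S$, then each point of $S'$ over $o$ is the center of
an arc that lifts to $S'$ \cite[II 7.1.7]{EGA}. For an arc $V$ put
$$ X_V=(F\times_S\Spec V)_{red}. $$
By universal openness each component of $X_V$ dominates $\Spec V$, so $X_V$ is flat
over $V$ and locally equidimensional. Its special fiber is a closed subscheme, with
full support, of a base change of $F_{\bar o}$. So it is reduced wherever $F_{\bar o}$
is. We continue to call its reduction $Y$.

\begin{Lemma}\label{lem:connected}
  If {\rm (L)} holds, then $X_V^\nu$ has connected special fiber for every arc $V$.
\end{Lemma}

\begin{proof}
  By (L), $F$ is irreducible. Its smooth locus over $S$ has a section, so the generic
  fiber is geometrically integral. Choose a finite extension of the function field of
  $S$ over which the normalization of the generic fiber is geometrically normal.
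  Normalize $S$ and $F$ accordingly, apply proposition \ref{prop:cited}(3), and
  normalize the new base. By $(*)$ we obtain a normal integral $S'$, proper and generically
  finite over $S$, such that the normalization $F'$ of $(F\times_SS')_{red}$ is flat
  over $S'$, with geometrically reduced fibers and geometrically normal generic fiber.
  Over the smooth locus of $F\to S$ we have $F'=F\times_SS'$.
  Let $E$ be the fiber of $S'$ over $o$. As $O$ is strictly henselian, $E$ is
  geometrically connected.

  After a finite extension any arc $V$ lifts to $S'$, and then $X^\nu_V$ is the pullback of
  $F'$, again by $(*)$. So it suffices to show that $F'_s$ is connected for each
  $s\in E$. Using arcs centered at $s$ and proposition \ref{prop:cartier}, we already
  know that $F'_s$ has one component $A_{i,s}$ over each component $A_i$ of $F_o$, and
  that its connected components are connected in codimension $1$.

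  {\bf The total fiber $F'_E$ is connected.}
  Let $F'\to F^*\to F^\nu$ be the Stein factorization. The second map is finite and
  dominant, from an integral scheme to a normal one, so it is open and closed.
  By (L), each connected component of $F'_E$ therefore maps onto $(F^\nu)_o$.
  But the preimage of a generic point $y$ of $F_o$ is $E\otimes k(y)$, which is connected.

  {\bf The connected components do not vary with $s$.}
  Let $A_i^\circ\subseteq A_i$ be the open set where $F\to S$ is smooth, and let
  $A_i'$ be the closure of $A_i^\circ\times E$ in $F'_E$. The fiber of $A'_i$ over $s$
  lies over $A_i$, and has no component of dimension less than $d$. So it is $A_{i,s}$.
  The connected components of $F'_s$ define a partition $\Pi_s$ of the set of indices $i$.

  Let $s_1$ specialize to $s_0$ in $E$. Suppose $A_{i,s_1}$ and $A_{j,s_1}$ meet in
  dimension $d-1$. The image of $A'_i\cap A'_j$ in $F_o\times E$ is closed, and
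  contains $D\times s_1$ for some $(d-1)$-dimensional component $D$ of $A_i\cap A_j$.
  So it contains $D\times s_0$, and $A_{i,s_0}$ meets $A_{j,s_0}$.
  Thus $\Pi_{s_1}$ refines $\Pi_{s_0}$.
  For the converse, pull $F'$ back to a complete discrete valuation ring whose two points
  map to $s_1$ and $s_0$. By proposition \ref{prop:cartier}(2), the idempotents on the generic
  fiber extend across the special fiber. Thus $\Pi_{s_0}=\Pi_{s_1}$.

  Since $E$ is connected, $\Pi_s$ is independent of $s$. Its blocks then divide
  $F'_E=\bigcup A_i'$ into disjoint closed sets, so there is only one block.
\end{proof}

\begin{Lemma}\label{lem:flat}
  If $X_V$ has reduced special fiber for every arc $V$, then $F_o$ is geometrically
  reduced and $F\to S$ is flat along $F_o$.
\end{Lemma}

\begin{proof}
  We may assume $F=\Spec B$. The scheme $Y_0=(F_o)_{red}$ is generically smooth, hence
  geometrically reduced. Choose elements $e_i\in B$ lifting a basis of $\cO(Y_0)$ over
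  $O/\fm$, and let $M$ be the free $O$-module on the $e_i$.

  Take the flat morphism $F''\to S''$ of proposition \ref{prop:cited}(2). Its pullback
  to an arc is $X_V$. So its fiber at any $s$ over $o$ is $Y_0\otimes k(s)$.
  Let a subscript $n$ denote reduction modulo $\fm^n$. The map from
  $M\otimes\cO_{S''_n}$ to the pushforward of $\cO_{F''_n}$ is a map of flat modules
  on a Noetherian scheme, bijective on every fiber, hence bijective. Therefore
  $$ M\otimes H^0(S''_n,\cO)=H^0(F''_n,\cO). $$
  We have $H^0(S'',\cO)=O$ by normality, and $B^*=H^0(F'',\cO)$ is a finite extension
  of $B$. By the theorem on formal functions \cite[III 4.1.7]{EGA}, applied to
  $S''\to S$ and $F''\to F$, the map $\{M/\fm^nM\}\to\{B^*/\fm^nB^*\}$ is an
  isomorphism of pro-systems. Tensoring with $O/\fm^j$ gives
  $M/\fm^jM\cong B^*/\fm^jB^*$ for each $j$.

  Since $M\to B^*$ factors through $B$, Nakayama's lemma gives $B=B^*$ along $F_o$.
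  So each $B/\fm^jB$ is free over $O/\fm^j$ with basis $\{e_i\}$. This gives $F_o=Y_0$,
  and flatness by the local criterion.
\end{proof}

\subsection{Deforming an arboreal scheme}

This is the main step toward theorem \ref{thm:converse}. The model is the classical
smoothing of the coordinate axes by a cone over a rational normal curve. The residue
extensions at the branches need not be simple, so we have to replace that curve by a
tree of lines.

\begin{Proposition}\label{prop:deform}
  Let $A$ be a quotient of a regular ring $P$, with $\Spec A$ arboreal.
  Then $A=R/s$, where $R$ is a domain finitely generated over $P$, $s\neq0$, and $R$ is
  normal along $\{s=0\}$.
\end{Proposition}

\begin{proof}
  If $\Xi=\emptyset$ then $A$ is a normal domain, and we take $R=A[s]$.
  Otherwise let $Q\to B$ be the semilocalization of $P\to A$ at $\Xi$. Then
  $A\subseteq B$. Because $\Gamma(\Spec A)$ is connected, the regular local rings
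  $Q_\xi$ all have the same dimension $q$. Let $\cQ$ be the localization of $Q[t]$ at
  $1+(t)$. In the first three steps we fix $\xi\in\Xi$, with residue field $K$ and branch
  fields $K_1,\ldots,K_b$. By (A1) and (A3), $b\geq2$.

  {\bf Lifting the branches.}
  Let $B^\xi$ be obtained by normalizing $B$ at $\xi$ only. By (A2) it is a product
  $\prod_jB_j$ with one factor for each branch. By (A1), the maximal ideal $J$ of $B$ at
  $\xi$ is an ideal of $B^\xi$, with quotient $\prod K_j$. It is locally principal, so
  $J=\pi B^\xi$ for some $\pi$.

  Fix $j$, and choose $u_1,\ldots,u_l\in B_j$ whose residues generate a strictly
  increasing chain of fields from $K$ to $K_j$. We define $Q$-algebras $G_0=Q$ and
  $G_i=G_{i-1}[u]/(f_i)$, with maps to $B_j$ sending $u$ to $u_i$, as follows.
  Start with a monic $f_i$ lifting the minimal polynomial of the residue of $u_i$ over
  the field $G_{i-1}\otimes_QK$. Add to its linear coefficient an element of $Q$ vanishing
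  at $\xi$, chosen by the Chinese remainder theorem so that $f_i'(u_i)$ is nonzero at the
  closed points of $B_j$ other than $\xi_j$. Now $f_i(u_i)\in JB_j$, so after changing the
  constant term by an element of $Q$ vanishing at $\xi$, we have $f_i(u_i)=0$.

  Let $\widetilde Q$ be the product over $j$ of the last rings $G_l$. It is finite and
  free over $Q$, with $\widetilde Q\otimes_QK=\prod K_j$. It maps onto $B^\xi$, and is
  \'etale over $Q$ at the images of the points of $\Xi\setminus\{\xi\}$.

  {\bf A tree of lines.}
  We blow up $\PP^1_\cQ$ repeatedly inside $\{t=0\}$. Suppose this fiber contains a line
  $\PP^1_G$, with coordinate $u$, meeting the rest of the fiber at most along $u=\infty$.
  Let $f\in G[u]$ be monic, and blow up $\{t=f=0\}$. The chart $t=fv$ shows that the new
  fiber is the old one with a line $\PP^1_{G[u]/f}$ glued on along its section $v=0$,
  and that all the lines remain Cartier divisors. We give the new line the coordinate $1/v$.

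  Do this $b-1$ times with $f=u(u-1)$, which adds two copies of $\PP^1_Q$ each time,
  to get a tree with $b$ leaves. Then, starting from the $j$th leaf, do it with the
  polynomials $f_1,\ldots,f_l$ of the $j$th branch. Call the result $\cC$.
  The leaves of its fiber $\cC_0$ together form $\PP^1_{\widetilde Q}$, attached along $v=0$.
  Each other line, called {\dfn inner}, is a $\PP^1_G$ with $G$ finite free over $Q$ and
  $G\otimes_QK$ a field.

  {\bf Contracting the inner lines.}
  There is a line bundle $\cL$ on $\cC$ of degree $0$ on the inner lines and of positive
  degree on the leaves. To build it, start from $\cO(1)$. When blowing up $\{f=0\}$ on a
  line where $\cL$ has degree $e$, replace $\cL$ by $\cL^{\deg f}$ twisted by $-e$ times
  the exceptional divisor.

  Attaching one line at a time, we see that $H^1(\cC_0,\cL^a)=0$ for $a\geq0$, and that
  $\cL$ is trivial on the union of the inner lines, whose ring of functions is $Q$.
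  So $\cL|_{\cC_0}$ is globally generated, and has a section vanishing exactly at
  $v=\infty$ on the leaves. As $t$ lies in the Jacobson radical of $\cQ$, we get
  $H^1(\cC,\cL^a)=0$. Hence sections lift from $\cC_0$, and $\cL$ is globally generated.
  Let $\sigma$ lift the section just mentioned, let $\cC^\circ=\{\sigma\neq0\}$, and put
  $$ U^\xi=H^0(\cC^\circ,\cO)=\bigcup_a\sigma^{-a}H^0(\cC,\cL^a). $$
  Then $U^\xi$ is finitely generated over $\cQ$, the map $\cC^\circ\to\Spec U^\xi$ is
  proper and onto, $t$ is a nonzerodivisor in $U^\xi$, and
  $$ U^\xi/t=Q\oplus v\,\widetilde Q[v]. $$
  Sending $t$ to $0$ and $v$ to $\pi$ gives a surjection $U^\xi\to B$.
  Since $U^\xi/t$ is free over $Q$, the ring $U^\xi$ is flat over $\cQ$ along $\{t=0\}$.
  At the points of $\Xi\setminus\{\xi\}$ we have $v\neq0$, and $\widetilde Q$ is \'etale,
  so there $U^\xi$ is smooth over $\cQ$ of relative dimension $1$.

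  {\bf Cutting down to a surface.}
  The tensor product over $\cQ$ of all the $U^\xi$ maps onto $B$. Let $\cU$ be its
  semilocalization at $\Xi$, and $I$ the kernel of $\cU\to B$.
  For a given $\xi$, the ring $\cU_\xi$ is a localization of $\cQ'\otimes_\cQ U^\xi$,
  where $\cQ'$ is the local ring at $\xi$ of the tensor product of the other factors.
  This $\cQ'$ is essentially smooth over $\cQ$. So $Q'=\cQ'/t$ is regular local with residue field
  $K$, and its dimension $m=q+|\Xi|-1$ does not depend on $\xi$. We have an exact sequence
  \begin{equation}\label{eq:U}
    0\to vN\to\cU_\xi/t\to Q'\to0,
  \end{equation}
  where $N$ is the semilocalization of $(Q'\otimes_Q\widetilde Q)[v]$ at its $b$ points
  over $\xi$. The ideal $vN$ maps onto the maximal ideal of $B_\xi$, and therefore $I_\xi$
  maps onto the maximal ideal of $Q'$. By the Chinese remainder theorem we can choose
  $y_1,\ldots,y_m\in I$ that give a regular system of parameters of $Q'$ for every $\xi$
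  at once. Put $T=\cU/(y_1,\ldots,y_m)$.

  The ring $N$ has dimension $m+1$ at each closed point, and $N/(v,y)=\prod K_j$.
  So $N$ is regular with parameters $v,y$. The regular one-dimensional ring $N/(y)$ maps onto
  the normalization of $B_\xi$ and has the same closed points, so the two are equal.
  The sequence $y$ is regular on both ends of (\ref{eq:U}). Reducing (\ref{eq:U}) modulo $y$
  shows that $T_\xi/t\to B_\xi$ is an isomorphism. Also $t,y$ is a regular sequence in
  $\cU_\xi$, so $t$ is a nonzerodivisor in $T_\xi$. Thus $T/t=B$, and $T$ is reduced.

  {\bf The surface is unibranch.}
  Let $\cW=\cC^\circ\times_{\Spec U^\xi}\Spec T_\xi$, which is proper and surjective over
  $\Spec T_\xi$. Its closed fiber is supported on the connected union of the inner lines
  $\PP^1_{G\otimes K}$. Let $w$ be a closed point on one of them.
  Near $w$, the scheme $\cW$ is cut out by $m$ equations from $\cC^\circ\otimes_\cQ\cQ'$,
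  which has dimension $m+2$ there. So $\dim\cO_{\cW,w}\geq2$. On the other hand, the local
  equation of the inner line cuts $\cW$ in the projective line over
  $G\otimes Q'/(y)=G\otimes K$, a regular curve. So $\cW$ is regular at $w$.

  Hence $\cW$ is regular and connected, so integral, and $T_\xi$ is a domain.
  Moreover $\cW$ maps onto the normalization of $\Spec T_\xi$, so that normalization is local.
  Since $\Spec T$ is connected, $T$ is a domain.

  {\bf Spreading out.}
  Write $T$ as a localization of a finitely generated $P$-subalgebra $R_0\ni t$.
  Multiplying the generators by elements of $P$ that are units in $Q$, we may assume
  that their images in $B$ lie in $A$. The kernel $I_0$ of the surjection $R_0\to A$ is
  finitely generated and lies in $tT$. So $hI_0\subseteq tR_0$ for some $h\in R_0$ that
  is a unit in $T$. Put
  $$ s=t/h,\qquad R=R_0[s]\subseteq T. $$
  The map $R\to B$ has image $A$ and kernel $I_0+sR=sR$. So $R/s=A$.

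  Finally, $R_\xi=T_\xi$, so the normalization of $\Spec R$ has a single point over each
  $\xi\in\Xi$. By proposition \ref{prop:cartier}(1), the preimage of $\{s=0\}$ in it is
  therefore connected, and proposition \ref{prop:cartier}(5) gives normality.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of the Reduced Limit Theorem]
  Make the reductions of section \ref{ssec:arcs}. Let $V$ be an arc, and use the notation
  of proposition \ref{prop:cartier} for $X=X_V$ and its special fiber $Z$.

  {\bf $\widetilde Z$ is connected in codimension $1$.}
  Under (L) this holds for $Z'$, by lemma \ref{lem:connected} and proposition
  \ref{prop:cartier}(3), and so it holds for its image $\widetilde Z$.

  Under (G), each component of $X^\nu$ is proper over the complete ring $V$, so has connected
  special fiber. Hence each component of $\widetilde X$ has special fiber connected in
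  codimension $1$. If two components of $\widetilde X$ meet in dimension $d-1$ in the
  generic fiber, then by properness they do so in the special fiber. The generic fiber of
  $\widetilde X$ is that of $X$, which is connected in codimension $1$, and the claim follows.

  {\bf Reducedness and flatness.}
  By proposition \ref{prop:cartier}(2), $\widetilde Z\to Y$ is an isomorphism over $\Sigma$.
  Proposition \ref{prop:maximal} gives $\widetilde Z=Y$, so $Z$ is reduced by proposition
  \ref{prop:cartier}(4). Now apply lemma \ref{lem:flat}.

  {\bf Normality.}
  Assume (L) and $\Sigma=\emptyset$. By lemma \ref{lem:connected} and proposition
  \ref{prop:cartier}(5), every $X_V$ is normal along its special fiber. Suppose the generic
  fiber is not geometrically normal at a point $x$ whose closure meets $F_o$. Choose an arc
  $V$ lifting to $F$, with generic point going to $x$. After a finite extension of $V$, this
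  gives a section of $X_V$ whose generic point is not a normal point of $X_V$, a contradiction.
  Near $F_o$ the morphism is flat, so has geometrically reduced fibers \cite[IV 12.1.1]{EGA},
  and $F$ is normal there by $(*)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:converse}]
  All the examples come from pinching. Let $Y'\neq Y$ be a partial normalization, cut out of
  a scheme $X'$ by a nonzerodivisor $s$. Let $\cO_X\subseteq\cO_{X'}$ be the preimage of
  $\cO_Y\subseteq\cO_{Y'}$. Then $\cO_{X'}$ is finite over $\cO_X$, and $\cO_X/s$ is an
  extension of $\cO_Y$ by the square-zero ideal
  $$ s\cO_{X'}/s\cO_X\ \cong\ \cO_{Y'}/\cO_Y. $$
  So $\cO_X/s$ has reduction $\cO_Y$, and is nonreduced exactly where $Y'$ differs from $Y$.

  (1) Take $Y'\neq Y$ connected in codimension $1$ and trivial over $\Sigma$, from
  proposition \ref{prop:maximal}. Pinch $X'=Y'\times\Aff^1$, working with sheaves of algebras
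  on $Y\times\Aff^1$. The result is finite over $Y\times\Aff^1$, so projective over $\Aff^1$.
  It is flat, and its fibers away from $0$ are copies of $Y'$.

  (2) Let $Y'$ be an arboreal partial normalization of $Y$, and $X'$ the variety given for it
  by proposition \ref{prop:deform}. The pinched ring is a domain, finitely generated by the
  Artin--Tate lemma. Its normalization has the connected fiber $Y'$ over $s=0$, so (L) holds.

  (3) The normalization of a complete local domain is local, so (a) implies (b) by proposition
  \ref{prop:cartier}(5). A principal divisor in a normal scheme has no embedded points, so (b)
  implies (c). Suppose (a) fails, and let $\Spec A'$ be an arboreal partial normalization.
  Being connected and finite over $A$, the ring $A'$ is complete local, hence a quotient of a
  complete regular local ring. Apply proposition \ref{prop:deform} and complete at the maximal
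  ideal of $A'$. This gives a complete normal local domain $R'$ with $R'/s=A'$. The pinched ring
  $R\subset R'$ is Noetherian by the Eakin--Nagata theorem, and is complete local because its
  finite extension $R'$ is. The pair $(R,s)$ violates (c).
\end{proof}

The next proof adapts the triple point formula for semistable degenerations to a total
space whose singularities are not known in advance.

\begin{proof}[Proof of theorem \ref{thm:snc}]
  By lemma \ref{lem:flat} it is enough to treat $X=X_V$ for an arc $V$, with uniformizer $t$.
  By proposition \ref{prop:cartier}, the special fiber $Z'$ of $X^\nu$ is a partial
  normalization of $Y$, connected in codimension $1$. Its components are finite and birational
  over the smooth $A_i$, so we identify them with the $A_i$. Let $P_i$ be the ideal of $A_i$ in
  $X^\nu$, and $P_i^{(a)}$ its symbolic powers.

  Over the generic point of a double divisor $D\subseteq A_i\cap A_j$, the scheme $Z'$ is either
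  $Y^\nu$ or $Y$. In the second case call $D$ {\dfn glued}. There $X^\nu$ is a normal deformation
  of a split node, so its completed local ring is
  $$ W[[x,y]]/(xy-t^{n_D}),\qquad P_i=(x,t),\quad P_j=(y,t), $$
  where $W$ is a discrete valuation ring with uniformizer $t$, and $n_D\geq1$.
  Some $D$ is glued. Let $n$ be the least of the $n_D$.

  {\bf Lifting the equations of the components.}
  For $a<n$ the sheaf $P_i^{(a)}/P_i^{(a+1)}$ is torsion-free of rank $1$ on $A_i$. The section
  $t^a$ generates it at each point of codimension $1$ in $A_i$. Indeed, at a glued divisor
  $P_i^{(a)}=(x,t^a)$ for all $a\leq n$, and at the other points $P_i=(t)$. Since $A_i$ is normal,
  $t^a$ generates everywhere. Therefore
  \begin{equation}\label{eq:symb}
    P_i=P_i^{(n)}+(t).
  \end{equation}

  {\bf A section of $T_D$.}
  Let $D\subseteq A_1\cap A_2$ be glued, with $n_D=n$. At its generic point, $P_1^{(n)}=(x)$ and
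  $P_2^{(n)}=(y)$ restrict to the conormal lines of $D$ in $A_2$ and in $A_1$. So the pairing
  $(\alpha,\beta)\mapsto(\alpha\beta/t^n)|_D$ on $P_1^{(n)}\times P_2^{(n)}$ defines a nonzero
  rational section $\tau$ of $N_{D/A_2}\otimes N_{D/A_1}$.

  Let $p\in D$ be a closed point, and $p'$ the point over it on the copy of $D$ in $Z'$.
  Let $A_1,\ldots,A_r$ be the components of $Y$ through $p$, with equations
  $\bar x_i\in\cO_{Y,p}$. By (\ref{eq:symb}) we can lift $\bar x_i$ to an element $x_i$ of
  $P_i^{(n)}$ in the local ring of $X^\nu$ at $p'$. (If $A_i$ misses $p'$, any lift will do.)
  As this ring is normal,
  $$ x_1\cdots x_r=t^ng $$
  with $g$ regular at $p'$. Then $\tau(\bar x_1,\bar x_2)=g/(\bar x_3\cdots\bar x_r)$ on $D$.
  So $\tau$ is a regular section of $T_D$, with local equation $g|_D$. A nonzero section of a
  numerically trivial line bundle on a projective variety has no zeros. Hence $g$ is a unit.

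  {\bf The gluing spreads.}
  Each $x_i$ is now a nonunit dividing $t^n$, and it does not vanish identically on $A_j$ for
  $j\neq i$. So $A_i$ passes through $p'$, and $x_i$ has divisor $nA_i$. The zero set of $x_i$ on
  $A_j$ is the double divisor $D'\subseteq A_i\cap A_j$ through $p$, so $D'$ is glued.
  In the local model at $D'$, a function with divisor $nA_i$ vanishes on $A_j$ to order $n/n_{D'}$.
  Since $\bar x_i$ vanishes to order $1$, we get $n_{D'}=n$.

  Thus every double divisor $D'$ meeting $D$ is glued, with $n_{D'}=n$. The singular locus of $Y$ is
  connected, so this holds for all double divisors. Since $Y$ is $S_2$, we get $Z'=Y$. By proposition
  \ref{prop:cartier}(4), $X$ has reduced special fiber and equals $X^\nu$.
  At a closed singular point of $Y$, absorb $g$ into $x_1$. Then
  $V[[x_1,\ldots,x_{d+1}]]/(x_1\cdots x_r-t^n)$ maps to the completed local ring of $X$ by a map that is
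  bijective modulo $t$, hence bijective by flatness. At the other closed points $X$ is smooth over $V$.
  As $X$ is proper, its generic fiber is smooth.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rational}]
  By lemma \ref{lem:chain} and proposition \ref{prop:cartier}(5), $Z$ is reduced and $X$ is normal
  along $Z$.

  (1) Let $R=\widehat\cO_{X,z}$, a normal domain of dimension $d+1$, say, and let $t$ be an equation
  for $Z$. Discard the $A_i$ and $D_i$ that miss $z$, and use the same letters for the completed local
  rings of the others. They are $F$-rational domains of dimensions $d$ and $d-1$. By (\ref{eq:MV}), $R/t$
  is Cohen--Macaulay, and so is $R$.

  {\bf Lifting the tree to $R^+$.}
  We choose primes of $R^+$ over the primes defining the $A_i$ and $D_i$, in order of increasing $i$.
  If $D_i$ was discarded, choose any prime for $A_i$. Otherwise use going-up to choose a prime for $D_i$
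  containing the one chosen for $A_{j(i)}$, and then going-down, valid as $R$ is normal, to choose a prime
  for $A_i$ inside that. The quotients of $R^+$ by these primes are $A_i^+$ and $D_i^+$. So (\ref{eq:MV})
  maps to an exact sequence
  $$ 0\to N\to\bigoplus A_i^+\to\bigoplus D_i^+\to0 $$
  which defines $N$, and $R/t\to N$ factors through $R^+/t$.

  {\bf Local cohomology.}
  By \cite{HH1} in characteristic $p$ and \cite[theorem 1.1]{Bh} in mixed characteristic, the absolute
  integral closure of a complete local domain has no local cohomology below its dimension.
  So $\bigoplus H^{d-1}_\fm(D_i^+)\to H^d_\fm(N)$ and $H^d_\fm(R^+/t)\to H^{d+1}_\fm(R^+)$ are injective.
  By $F$-rationality, so are $H^d_\fm(A_i)\to H^d_\fm(A_i^+)$ and
  $H^{d-1}_\fm(D_i)\to H^{d-1}_\fm(D_i^+)$. Comparing the two long exact sequences shows that
  $H^d_\fm(R/t)$ injects into $H^d_\fm(N)$. So it injects into $H^d_\fm(R^+/t)$, and hence into
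  $H^{d+1}_\fm(R^+)$. But $H^d_\fm(R/t)$ is the kernel of $t$ on $H^{d+1}_\fm(R)$, and this kernel meets every
  nonzero submodule. So $H^{d+1}_\fm(R)\to H^{d+1}_\fm(R^+)$ is injective.

  (2) As in (1), we may shrink $X$ around $Z$ so that it is normal and Cohen--Macaulay.
  Let $\rho:X_1\to X$ be a resolution. By Kempf's criterion we must show that
  $\omega_X/\rho_*\omega_{X_1}$ vanishes along $Z$. Spread everything out and take a general reduction to
  characteristic $p$. The $A_i$ and $D_i$ become $F$-rational \cite{Ha,MeS}, so $X$ becomes $F$-rational
  along $Z$ by (1). By \cite{Sm2} it is then pseudo-rational along $Z$, so the reduction of our sheaf
  vanishes there. Hence so does the sheaf itself.
\end{proof}

\section{An application to geometric vertex decompositions}\label{sec:GVD}

Let $H$ be an affine space over an algebraically closed field, and let
$\overline X\subseteq H\times\PP^1$ be a subvariety, not contained in $H\times\{\infty\}$, that maps
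birationally onto its image $\Pi\subseteq H$. Define the scheme $\Lambda$ by
$\Lambda\times\{\infty\}=\overline X\cap(H\times\{\infty\})$. Knutson shows that $\overline X$ is normal
if $\Pi$ and $\Lambda$ are, and Cohen--Macaulay if they are Cohen--Macaulay as well \cite{Kn}.
Theorem \ref{thm:rational} adds a stronger property to this list.

\begin{Corollary*}
  In characteristic $0$, if $\Pi$ and $\Lambda$ have rational singularities, so does $\overline X$.
  In characteristic $p$, if $\Pi$ and $\Lambda$ are $F$-rational, so is $\overline X$.
\end{Corollary*}

\begin{proof}
  Let $F\subseteq\Pi\times\PP^1\times\Aff^1$ be the degeneration obtained by scaling $\PP^1$, so that
  $F\setminus F_0\cong\overline X\times\Gm$. By the Geometric Vertex Decomposition Lemma of \cite{Kn},
  $F_0$ is the reduced union of $\Pi\times\{0\}$ and $\Lambda\times\PP^1$, meeting along
  $\Lambda\times\{0\}$. The components of the normal scheme $\Lambda$ are disjoint, so $F_0$ has the shape
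  required in theorem \ref{thm:rational}, with $A_1=\Pi\times\{0\}$.
  The map $F^\nu\to\Pi\times\Aff^1$ is proper and birational with normal target, so the preimage of
  $\Pi\times\{0\}$ is connected. Hence $F$ has the stated singularities along $F_0$.

  The locus where it does not is closed and $\Gm$-invariant. So its image in $\Pi\times\Aff^1$ is closed and
  invariant under scaling $\Aff^1$. This image misses $\Pi\times\{0\}$, so it is empty.
\end{proof}

With this corollary, Knutson's induction on Schubert patches also gives the known fact that Schubert
varieties are $F$-rational, or have rational singularities in characteristic $0$.
Larson \cite{La} proves $F$-rationality for all multiplicity-free subvarieties of flag varieties by a
different argument, which uses all the projections with fiber $\PP^1$ at once. The corollary uses a single
projection, and asks nothing about the class of $\Pi$.

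\end{document}
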